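\documentclass[9pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Db}{\overline{\mathbb{D}}}
\allowdisplaybreaks

\begin{document}

\title{The Gain Margin of Multi-Input Systems and Horn's Eigenvalue Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the gain margin problem for multivariable discrete-time plants, in which one linear time-invariant controller must stabilize the plant for every value of an uncertain gain common to all inputs. We solve the problem for any number of inputs when the state is measured. The solution also holds for output feedback when the plant is minimum phase with relative degree one, which includes generic nonsquare plants. The optimal gain, phase and disk margins are explicit functions of one index, the least norm of a weighted sum of orthogonal projections. The weights and ranks come from the unstable Jordan structure, and the input matrix enters only through its rank $m$. The index is the value of a linear program. For a cyclic unstable part it equals the logarithm of the larger of the spectral radius and the $m$-th root of the Mahler measure. For other strictly proper plants, upper and lower bounds are given. We then obtain a necessary and sufficient condition for multi-input agents to reach consensus, under a dynamic protocol, on all graphs with given spectral bounds. Examples illustrate the results.
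\end{abstract}

\section{Introduction}

The gain margin is among the oldest measures of robustness of a feedback loop. A question that precedes any design is how large it can be made for a given plant. For scalar plants, Tannenbaum~\cite{T80} answered this by conformal mapping and Nevanlinna--Pick interpolation, and Khargonekar and Tannenbaum~\cite{KT85} extended the method to other sets of gains. The multivariable problem was taken up in~\cite{T86}. There the constraint falls on the eigenvalues of the sensitivity function and not on its norm. This led to the spectral interpolation theory of~\cite{BFT1,BFT2}, which expresses solvability through an infimum over similarity transformations. That infimum has been evaluated only in special cases; see~\cite{Young}. To our knowledge, no formula for the optimal margin of a general multi-input discrete-time plant has been available, even when the whole state is measured.

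The same question arises in multi-agent systems (MASs), where the Laplacian eigenvalues act as the common gain. In~\cite{YX11}, consensusability is guaranteed by bounding the Mahler measure of the agent in terms of the eigenratio of the graph, and the bound is shown to be exact for static single-input protocols. Dynamic filters relax the bound~\cite{GML12}. For several inputs, conditions based on the modified Riccati inequality~\cite{XZX18,XMX18} are in general only sufficient.

Our starting point is the necessity argument of Xu, Mo and Xie~\cite{XMX18} for single-input agents. They use the determinant of the closed loop to confine one scalar, shared by all Laplacian eigenvalues, in terms of the product of the unstable poles. We apply this idea to a function of the sensitivity matrix. Dividing out the unstable poles one by one produces a product of matrices whose determinant is the Mahler measure. With several inputs the determinant is no longer the only obstruction. A complete set of obstructions is obtained by keeping all the singular values of the same product, and these are governed by Horn's problem on sums of symmetric matrices.

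The contributions are the following. 1) A necessary and sufficient condition for stabilizability is proved for every connected set of gains, under state feedback and for minimum phase plants of relative degree one. No assumption is made on the Jordan structure, and the controller is real, rational and stable. 2) The optimal gain, phase and disk margins are evaluated. 3) The exact consensus condition and the optimal worst-case convergence rate are found for multi-input agents with dynamic protocols. For plants with further unstable zeros we prove two bounds, which need not coincide.

Several ingredients are borrowed. The conformal map is from~\cite{T80,KT85}, the passage from spectral radius to norm follows~\cite{BFT1}, and the elementary factors are Potapov's~\cite{Potapov}. The link between products and sums is due to~\cite{Klyachko,AMW}. Sharing the instability of a plant among channels, and the role of majorization in doing so, appear in~\cite{QGC13,CWQ14} for channels with separate uncertainties or noises.

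Section~\ref{sec:form} sets up the problem. Section~\ref{sec:main} proves the stabilizability condition and evaluates the margins. Section~\ref{sec:cons} treats consensus. Examples are given in Section~\ref{sec:ex}, and Section~\ref{sec:end} concludes.

\textit{Notation}: $\mathbb{D}$ is the open unit disk and $\Db$ is its closure. $M'$, $M^*$, $\rho(M)$ and $\|M\|$ are the transpose, conjugate transpose, spectral radius and spectral norm of $M$. The Mahler measure $\mathcal{M}(A)$ is the product of $\max\{1,|a|\}$ over the eigenvalues $a$ of $A$, counted with multiplicity. Transfer functions are written in the \emph{delay} variable $z$. Thus the stable ones form the principal ideal domain $\mathcal{S}$ of real rational functions without poles in $\Db$. We put $\|\Theta\|_\infty=\max_{\Db}\|\Theta(z)\|$. A square matrix over $\mathcal{S}$ is unimodular if it is nonsingular on $\Db$. We write $\Theta\sim\Psi$ if $\Theta=U\Psi V$ with $U,V$ unimodular. ``Holomorphic on $\Db$'' means holomorphic in a neighborhood of $\Db$.

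\section{Problem Formulation}\label{sec:form}

Consider the plant
\begin{equation}\label{eq:plant}
x(t+1)=Ax(t)+\lambda Bu(t),\qquad y(t)=Cx(t),
\end{equation}
with real matrices $A\in\mathbb{R}^{n\times n}$, $B\in\mathbb{R}^{n\times m}$, $C\in\mathbb{R}^{p\times n}$. The constant scalar $\lambda$ is known only to lie in a set $\Lambda\subset\mathbb{C}$. The transfer matrix is $\lambda G$, where $G(z)=zC(I-zA)^{-1}B$. We call the plant \emph{$\Lambda$-stabilizable} if one real, causal, finite-dimensional, linear time-invariant controller $u=-K(z)y$ makes the closed loop internally stable for all $\lambda\in\Lambda$.

\begin{assumption}\label{as:all}
$(A,B)$ is stabilizable, $(C,A)$ is detectable and $\rho(A)\ge1$. The set $\Lambda$ is compact, connected and symmetric about the real axis. It has more than one point, its complement is connected, and $0\notin\Lambda$.
\end{assumption}

The domain $\Omega=(\mathbb{C}\cup\{\infty\})\setminus\Lambda$ is then simply connected. There is a unique conformal map $\varphi$ of $\Omega$ onto $\mathbb{D}$ with
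\[
\varphi(0)=0,\qquad \tau:=\varphi(\infty)\in(0,1).
\]
By uniqueness, $\varphi$ commutes with complex conjugation. The number $\log(1/\tau)$ is the Green function of $\Omega$ at the pair $(0,\infty)$. Its classical values~\cite{Ransford} give
\begin{equation}\label{eq:tau}
\tau=\begin{cases}
\dfrac{\sqrt\beta-\sqrt\alpha}{\sqrt\beta+\sqrt\alpha},&\Lambda=[\alpha,\beta],\ 0<\alpha<\beta,\\[2mm]
\sin(\phi/2),&\Lambda=\{e^{i\theta}:|\theta|\le\phi\},\ 0<\phi<\pi,\\
\delta,&\Lambda=\{|\lambda-1|\le\delta\},\ 0<\delta<1.
\end{cases}
\end{equation}

Two ranks describe the zeros of the plant. Let $r$ be the normal rank of $G$, and let
\[
q=\min\Big\{\rank CB,\ \min_{|s|\ge1}\rank\begin{bmatrix}sI-A&B\\C&0\end{bmatrix}-n\Big\}.
\]
Then $q\le r$. Equality says that the plant is minimum phase with relative degree one. Under state feedback, that is for $C=I$, we have $q=r=\rank B$.

The poles are described by a list. For each eigenvalue $a$ of $A$ with $|a|\ge1$ and each $j\ge1$, let $w$ be the number of Jordan blocks at $a$ of size at least $j$. Record the pair $(a,w)$ whenever $w>0$. Denote the resulting list, with repetitions, by $(a_l,w_l)$, $l=1,\ldots,L$, and put $h_l=\log|a_l|$. Note that $\sum_lw_lh_l=\log\mathcal{M}(A)$. Define
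\begin{equation}\label{eq:eta}
\eta_k(A)=\min\Big\|\sum_{l=1}^Lh_lP_l\Big\|,
\end{equation}
where each $P_l$ ranges over the orthogonal projections of rank $w_l$ in $\mathbb{R}^k$. We set $\eta_k(A)=\infty$ if some $w_l>k$, and $\eta_k(A)=0$ if the list is empty. This index is nonincreasing in $k$.

\section{Stabilizability under a Common Uncertain Gain}\label{sec:main}

Four lemmas prepare the theorem. They use the real polynomials and matrices
\[
\psi_i(z)=\prod_{l:\,w_l\ge i}(1-a_lz),\qquad \Psi^{(k)}=\diag(\psi_1,\ldots,\psi_k).
\]
If $k\ge\max_lw_l$, then
\begin{equation}\label{eq:Psi}
\Psi^{(k)}=\prod_{l=1}^L\diag\big((1-a_lz)I_{w_l},\,I_{k-w_l}\big).
\end{equation}
The first lemma is a standard normal form.

\begin{lemma}\label{lem:SM}
All $w_l$ are at most $r$, and $G=U\Sigma V$ with $U,V$ unimodular. The only nonzero entries of $\Sigma$ are $\Sigma_{ii}=z\epsilon_i/\psi_i$, $i\le r$. Here $\epsilon_i\in\mathcal{S}$ is coprime to $\psi_i$, and $\epsilon_i=1$ for $i\le q$.
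\end{lemma}

\begin{proof}
Choose $F$ such that $A_F=A+BF$ is Schur stable. Put $N=C(I-zA_F)^{-1}B$ and $D=I+zF(I-zA_F)^{-1}B$. Then $G=zND^{-1}$ is a right coprime factorization over $\mathcal{S}$. The numerators and denominators of the Smith--McMillan form of $G$ are the invariant factors of $zN$ and of $D$~\cite{Vid}.

The two Schur complements of
$\begin{bsmallmatrix}I-zA_F&B\\-zF&I\end{bsmallmatrix}$
are $D$ and $I-zA$, and both diagonal blocks are unimodular. Hence $D$ and $I-zA$ have the same nonunit invariant factors, namely the nonconstant $\psi_i$.

Finally, $N(0)=CB$. For $0<|z|\le1$, the system matrix at $s=1/z$ has rank $n+\rank N(z)$. So $\rank N(z)\ge q$ on $\Db$, and the first $q$ invariant factors of $N$ are units.
\end{proof}

The second lemma is Thompson's conjecture. It was proved over $\mathbb{C}$ by Klyachko and extended to $\mathbb{R}$ by Alekseev, Meinrenken and Woodward. Exponentials of vectors are taken entrywise.

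\begin{lemma}[\cite{Klyachko,AMW}]\label{lem:AMW}
For $\nu_0,\ldots,\nu_J\in\mathbb{R}^k$, the following are equivalent.
\begin{enumerate}
\item There are complex $k\times k$ matrices $M_1,\ldots,M_J$ with singular values $e^{\nu_1},\ldots,e^{\nu_J}$ whose product has singular values $e^{\nu_0}$.
\item There are real matrices with the same properties.
\item There are real symmetric $k\times k$ matrices with eigenvalues $\nu_1,\ldots,\nu_J$ whose sum has eigenvalues $\nu_0$.
\end{enumerate}
\end{lemma}

The next lemma is the matrix form of the determinant obstruction.

\begin{lemma}\label{lem:lower}
Let $k\ge\max_lw_l$ and $\Theta=H\Psi^{(k)}$, where $H$ is a $k\times k$ matrix function holomorphic on $\Db$. Suppose that $\Theta(0)=\tau I$ and that $\rho(\Theta(z))<1$ for $|z|=1$. Then $\tau e^{\eta_k(A)}<1$.
\end{lemma}

\begin{proof}
On the unit circle, the series $X=\sum_{j\ge0}(\Theta^j)^*\Theta^j$ converges uniformly by compactness. It satisfies $X\ge I$ and $X-\Theta^*X\Theta=I$. Replace $X$ by a Hermitian trigonometric polynomial so close to it that $X>0$ and $\Theta^*X\Theta<X$ still hold. By the matrix Fej\'er--Riesz theorem~\cite{Rosenblum}, $X=W^*W$ for a matrix polynomial $W$ that is nonsingular on $\Db$. Thus $\Theta_1=W\Theta W^{-1}$ has norm less than one on the circle, and $\Theta_1(0)=\tau I$.

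Number the list so that $h_l>0$ exactly for $l\le L'$. Let $\Psi_l$ be the $l$-th factor in~\eqref{eq:Psi}. These factors commute, so
\[
\Theta_1=H_1\Psi_{L'}\cdots\Psi_1V_0,
\]
where $V_0=W^{-1}$ and $H_1$ is holomorphic on $\Db$.

Suppose that $V_{l-1}$ is holomorphic and nonsingular on $\Db$. Let $P_l$ be the orthogonal projection of $\mathbb{C}^k$ onto the kernel of $\Psi_lV_{l-1}$ at $z=1/a_l$. It has rank $w_l$. Let $b_l$ be the Blaschke factor with zero $1/a_l$ and $b_l(0)=e^{-h_l}$. Put
\[
\Phi_l=b_lP_l+I-P_l,\qquad V_l=\Psi_lV_{l-1}\Phi_l^{-1}.
\]
Since $\Psi_lV_{l-1}P_l$ vanishes at $1/a_l$, the function $V_l$ is holomorphic on $\Db$. Its determinant $(1-a_lz)^{w_l}b_l^{-w_l}\det V_{l-1}$ has no zeros there. By induction,
\[
\Theta_1=H_1V_{L'}\Phi_{L'}\cdots\Phi_1 .
\]

Each $\Phi_l$ is unitary on the circle. Therefore $\|H_1V_{L'}\|<1$ on the circle, and also at $z=0$ by the maximum principle. As $\Phi_l(0)=e^{-h_lP_l}$, this reads
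\begin{equation}\label{eq:prod}
\tau\,\big\|e^{h_1P_1}\cdots e^{h_{L'}P_{L'}}\big\|<1.
\end{equation}
By Lemma~\ref{lem:AMW}, there are real orthogonal projections $\tilde P_l$ of rank $w_l$ such that $\|\sum_{l\le L'}h_l\tilde P_l\|$ is the logarithm of the norm in~\eqref{eq:prod}. The terms with $h_l=0$ do not affect~\eqref{eq:eta}, and the claim follows.
\end{proof}

\begin{remark}
The product in~\eqref{eq:prod} has determinant $\mathcal{M}(A)$, so $\tau^k\mathcal{M}(A)<1$. For $k=1$ and a disk of gains, this has the form of the single-input bound in~\cite{YX11,XMX18} for lossless links. For $k>1$ it can be strictly weaker than~\eqref{eq:prod}.
\end{remark}

The last lemma shows that nothing is lost in Lemma~\ref{lem:lower}, even with real coefficients.

\begin{lemma}\label{lem:upper}
If $\gamma>e^{\eta_k(A)}$, there is $\Theta\in\mathcal{S}^{k\times k}$ with $\Theta\sim\Psi^{(k)}$, $\Theta(0)=I$ and $\|\Theta\|_\infty<\gamma$.
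\end{lemma}

\begin{proof}
Let $P_l$ attain the minimum in~\eqref{eq:eta}. Split the list into groups $j=1,\ldots,J$. A group is either one entry $(a,w)$ with $a$ real, or two entries $(a,w),(\bar a,w)$ with $a$ nonreal. Accordingly, let $\pi_j$ be $1-az$ or $(1-az)(1-\bar az)$, which is irreducible in $\mathcal{S}$. Put $\Gamma_j=\diag(\pi_jI_w,I_{k-w})$, and let $E_j$ be the sum of $h_lP_l$ over the group. Then $\prod_j\Gamma_j=\Psi^{(k)}$ and $\|\sum_jE_j\|=\eta_k(A)$.

\emph{Step 1: one group.} Fix $\varepsilon>0$. We construct $\Phi_j\sim\Gamma_j$ such that $\|\Phi_j\|_\infty\le1+\varepsilon$ and the singular values of $\Phi_j(0)$ are the eigenvalues of $e^{-E_j}$.

If $|a|=1$, take $\diag(fI_w,I)$ with $f(z)=\pi_j(z)/\pi_j(tz)$ and $t<1$ close to one. This works because $|1-az|\le\frac{2}{1+t}|1-taz|$ on $\Db$. If $a$ is real and $|a|>1$, take $\diag(fI_w,I)$ with $f(z)=(1-az)/(a-z)$.

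Let $a$ be nonreal with $|a|>1$. Then $E_j=(P+\tilde P)\log|a|$ for two projections of rank $w$. Put $d=\min\{w,k-w\}$. By the canonical form of two projections~\cite{Halmos}, the spectrum of $P+\tilde P$ consists of $d$ pairs $1\pm c$ with $c\in[0,1]$, the value $2$ taken $w-d$ times, and $0$ taken $k-w-d$ times. We make $\Phi_j$ block diagonal. For each $0$ use the entry $1$. For each $2$ use the Blaschke product $\pi_j(z)/(z^2\pi_j(1/z))$.

For a pair $1\pm c$, put $s_1=|a|^{-1-c}$, $s_2=|a|^{-1+c}$, $S=\diag(s_1,s_2)$ and $T=(I-S^2)^{1/2}$. Since $s_1+s_2\ge2/|a|$, there is an angle $\theta$ with $(s_1+s_2)\cos\theta=-2\,\mathrm{Re}(1/a)$. Let $R$ be the plane rotation by $\theta$, and use the block
\[
\Phi(z)=S+zTR(I+zSR)^{-1}T .
\]
We have
\begin{align*}
\det(I+zSR)&=(1-z/a)(1-z/\bar a),\\
\det(S+zR)&=(z-1/a)(z-1/\bar a).
\end{align*}
Hence $\Phi$ is stable. Its realization
$\begin{bsmallmatrix}-SR&T\\TR&S\end{bsmallmatrix}$
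is an orthogonal matrix, so $\|\Phi\|_\infty\le1$. Taking determinants in
\[
\begin{bmatrix}S&-T\\T&S\end{bmatrix}
\begin{bmatrix}I+zSR&T\\-zTR&S\end{bmatrix}
=\begin{bmatrix}S+zR&0\\T&I\end{bmatrix}
\]
gives $\det\Phi=\det(S+zR)/\det(I+zSR)$. This is $\pi_j$ times a unit, so $\Phi\sim\diag(\pi_j,1)$. Also $\Phi(0)=S$. In total $\Phi_j$ has $w$ invariant factors $\pi_j$, as required.

\emph{Step 2: the product.} By Lemma~\ref{lem:AMW}, there are real matrices $M_j$ with the singular values of $e^{-E_j}$ such that $\|(M_1\cdots M_J)^{-1}\|=e^{\eta_k(A)}$. Multiplying $\Phi_j$ on both sides by constant orthogonal matrices, we may assume that $\Phi_j(0)=M_j$. For small $\varepsilon$, the product $Y_0=\Phi_1\cdots\Phi_J$ satisfies
\begin{equation}\label{eq:Y}
\|Y_0(0)^{-1}Y_0\|_\infty\le(1+\varepsilon)^Je^{\eta_k(A)}<\gamma .
\end{equation}

\emph{Step 3: the invariant factors.} Write
\[
Y_0=U_0\Gamma_1U_1\Gamma_2\cdots\Gamma_JU_J
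\]
with all $U_j$ unimodular. Define $Y_t$ by replacing each $U_j$ with $(1-t)U_j+tI$. Then $Y_1=\Psi^{(k)}$. For small real $t$, the new factors are still unimodular and $\|Y_t(0)^{-1}Y_t\|_\infty<\gamma$.

Every $i\times i$ minor of $\Gamma_j$ is divisible by the trailing principal $i\times i$ minor of $\Gamma_j$. By the Cauchy--Binet formula, every $i\times i$ minor of $Y_t$ is therefore divisible by $d_i=\psi_{k-i+1}\cdots\psi_k$. Divide the trailing principal $i\times i$ minor of $Y_t$ by $d_i$ and evaluate at $z=1/a_l$. The result is a polynomial in $t$ that equals $1$ at $t=1$.

Choose a small $t$ at which none of these finitely many polynomials vanishes. At the points of $\Db$ other than the $1/a_l$, the matrix $Y_t$ is nonsingular. So $d_i$ is the greatest common divisor of the $i\times i$ minors of $Y_t$ for every $i$, which means $Y_t\sim\Psi^{(k)}$. Take $\Theta=Y_t(0)^{-1}Y_t$.
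\end{proof}

We can now characterize $\Lambda$-stabilizability.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{as:all} hold.
\begin{enumerate}
\item If the plant~\eqref{eq:plant} is $\Lambda$-stabilizable, then $\tau e^{\eta_r(A)}<1$.
\item If $\tau e^{\eta_q(A)}<1$, then it is $\Lambda$-stabilizable by a stable controller.
\end{enumerate}
In particular, if $q=r$, the plant is $\Lambda$-stabilizable if and only if
\begin{equation}\label{eq:iff}
\tau\,e^{\eta_r(A)}<1 .
\end{equation}
Under state feedback this applies with $r=\rank B$.
\end{theorem}

\begin{proof}
The scalar $\lambda$ commutes with the matrices $U,V$ of Lemma~\ref{lem:SM}. So $K$ stabilizes $\lambda G$ if and only if $VKU$ stabilizes $\lambda\Sigma$, and we may assume that $G=\Sigma$. Put $D=\diag(\Psi^{(r)},I_{m-r})$. Then $\Sigma=(\Sigma D)D^{-1}$ is a right coprime factorization. A controller with left coprime factorization $K=D_c^{-1}N_c$ stabilizes $\lambda\Sigma$ if and only if
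\[
\Delta_\lambda=D_cD+\lambda N_c\Sigma D
\]
is nonsingular on $\Db$~\cite{Vid}.

1) Suppose that this holds for all $\lambda\in\Lambda$. Fix $\lambda_0\in\Lambda$ and put $S=\Delta_{\lambda_0}^{-1}D_cD$. The matrix $I-S=\lambda_0\Delta_{\lambda_0}^{-1}N_c\Sigma D$ vanishes at $z=0$, and its last $m-r$ columns are zero. Hence $S$ is block triangular. Its leading $r\times r$ block $S_1$ satisfies $S_1(0)=I$ and $S_1=H_0\Psi^{(r)}$, with $H_0$ holomorphic on $\Db$.

Moreover,
\[
\Delta_\lambda=\Delta_{\lambda_0}\big(S+(\lambda/\lambda_0)(I-S)\big).
\]
So every eigenvalue $s$ of $S_1(z)$, $z\in\Db$, satisfies
\[
\kappa(s):=\frac{\lambda_0s}{s-1}\in\Omega .
\]
The function $f=\varphi\circ\kappa$ is holomorphic on the open set $\kappa^{-1}(\Omega)\subset\mathbb{C}$. It takes values in $\mathbb{D}$, with $f(0)=0$ and $f(1)=\tau$. Write $f(s)=sf_1(s)$. By the holomorphic functional calculus,
\[
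\Theta=f(S_1)=f_1(S_1)H_0\Psi^{(r)}
\]
satisfies the hypotheses of Lemma~\ref{lem:lower} with $k=r$. This proves the first claim.

2) Since $\eta_q(A)$ is finite, all $w_l$ are at most $q$. Thus $\Sigma=\diag(z\Psi^{-1},\Sigma_2)$, where $\Psi=\Psi^{(q)}$ and $\Sigma_2$ is stable. It suffices to stabilize $\lambda z\Psi^{-1}$ and to pad the controller with zeros.

Lemma~\ref{lem:upper} with $\gamma=1/\tau$ provides unimodular $U_1,V_1$ such that $\tau U_1\Psi V_1$ equals $\tau I$ at $z=0$ and has norm at most some $c<1$ on $\Db$. Put $H=\tau V_1U_1$ and $\Theta=H\Psi$. Then $\Theta$ is pointwise similar to $\tau U_1\Psi V_1$. Hence $\Theta(0)=\tau I$ and $\rho(\Theta(z))\le c$ on $\Db$.

The inverse of $\varphi$ has a simple zero at $0$, a simple pole at $\tau$, and no other zeros or poles. Therefore
\[
\varphi^{-1}(v)=\frac{v\chi(v)}{v-\tau},
\]
where $\chi$ is holomorphic and zero-free in $\mathbb{D}$ and has real Taylor coefficients. As $\varphi^{-1}$ omits $\Lambda$,
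\begin{equation}\label{eq:chi}
\chi(v)\ne0,\qquad v\chi(v)-\lambda(v-\tau)\ne0
\end{equation}
for all $|v|\le c$ and $\lambda\in\Lambda$. By compactness,~\eqref{eq:chi} remains true when $\chi$ is replaced by a Taylor polynomial of high degree. Make this replacement and set
\[
D_c=\chi(\Theta)H,\qquad N_c=(\tau I-\Theta)/z .
\]
Both matrices have entries in $\mathcal{S}$, and $D_c$ is unimodular. So $K=D_c^{-1}N_c$ is real, causal and stable. Finally,
\[
D_c\Psi+\lambda zN_c=\Theta\chi(\Theta)-\lambda(\Theta-\tau I)
\]
is nonsingular on $\Db$ for every $\lambda\in\Lambda$, by~\eqref{eq:chi} and the spectral mapping theorem.
\end{proof}

\subsection{Analytic Margins}

Combining Theorem~\ref{thm:main} with~\eqref{eq:tau} gives the three classical margins.

\begin{corollary}\label{cor:margins}
Suppose that $\eta_q(A)=\eta_r(A)=\eta$, as is the case when $q=r$. The suprema of $\beta/\alpha$, $\phi$ and $\delta$ over the sets in~\eqref{eq:tau} for which the plant is $\Lambda$-stabilizable are, respectively,
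\[
\Big(\frac{e^\eta+1}{e^\eta-1}\Big)^2,\qquad 2\arcsin e^{-\eta},\qquad e^{-\eta}.
\]
The first value is infinite when $\eta=0$.
\end{corollary}

The index itself has a closed form in most cases.

\begin{theorem}\label{thm:closed}
Let $\mathcal{I}=\{l:w_l\ne k\}$, and suppose that $w_l=1$ for all $l\in\mathcal{I}$. Then
\begin{equation}\label{eq:closed}
\eta_k(A)=\sum_{l\notin\mathcal{I}}h_l+\max\Big\{\max_{l\in\mathcal{I}}h_l,\ \frac1k\sum_{l\in\mathcal{I}}h_l\Big\},
\end{equation}
where an empty maximum is zero. In particular, if $\rho(A)\ge1$ and every eigenvalue with $|a|\ge1$ has geometric multiplicity one, then
\begin{equation}\label{eq:cyclic}
e^{\eta_k(A)}=\max\big\{\rho(A),\ \mathcal{M}(A)^{1/k}\big\}.
\end{equation}
\end{theorem}

\begin{proof}
For $l\notin\mathcal{I}$ we have $P_l=I$, which accounts for the first sum. Let $\xi$ be the maximum in~\eqref{eq:closed}. The norm of $\sum_{\mathcal{I}}h_lP_l$ is at least each $h_l$ and at least its trace divided by $k$. So it is at least $\xi$.

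Conversely, assume $\xi>0$. Consider the vector $(\xi,\ldots,\xi,\xi',0,\ldots,0)$ of length $|\mathcal{I}|$, with $0\le\xi'<\xi$, whose entries sum to $\sum_{\mathcal{I}}h_l$. The entry $\xi'$ is omitted if it is zero. This vector has at most $k$ nonzero entries and majorizes $(h_l)_{l\in\mathcal{I}}$. By the Schur--Horn theorem~\cite{Horn}, it is the spectrum of a real symmetric matrix with diagonal $(h_l)_{l\in\mathcal{I}}$. That matrix is the Gram matrix of vectors $v_l\in\mathbb{R}^k$ with $\|v_l\|^2=h_l$. Then $\sum_lv_lv_l'$ has norm $\xi$, and each $v_lv_l'$ is $h_l$ times a projection of rank one. Formula~\eqref{eq:cyclic} is the case in which all $w_l=1$.
\end{proof}

\begin{remark}
Formula~\eqref{eq:closed} covers every plant with $r\le2$. In general, the possible spectra of a sum of two symmetric $k\times k$ matrices are described by $O(k^2)$ linear constraints on $O(k^2)$ auxiliary variables~\cite{KTao}. Chaining these descriptions expresses $\eta_k(A)$ as the value of a linear program with $O(Lk^2)$ variables and constraints.
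\end{remark}

\begin{remark}
Generic nonsquare plants have $q=r$, so Theorem~\ref{thm:main} is exact for them. Generic square plants have $r=m$ and $q\ge m-1$, whatever the location of their zeros. By~\eqref{eq:cyclic}, the two bounds then agree whenever $m\ge2$ and $\mathcal{M}(A)\le\rho(A)^{m-1}$.
\end{remark}

\section{Consensus of Multi-Input Agents}\label{sec:cons}

Consider agents $x_i(t+1)=Ax_i(t)+Bu_i(t)$, where $(A,B)$ is stabilizable and $\rank B=m$. They interact over a connected undirected weighted graph with Laplacian $\mathcal{L}$, and all run the same protocol
\begin{equation}\label{eq:prot}
u_i=-K(z)\sum_j\mathcal{L}_{ij}x_j .
\end{equation}
Consensus means that, for all initial conditions, the differences between agents of both the plant states and the protocol states tend to zero. Let $\mathbb{G}(\alpha,\beta)$, $0<\alpha<\beta$, be the class of graphs whose nonzero Laplacian eigenvalues lie in $[\alpha,\beta]$.

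\begin{theorem}\label{thm:cons}
Put $\tau=(\sqrt\beta-\sqrt\alpha)/(\sqrt\beta+\sqrt\alpha)$. There is a protocol~\eqref{eq:prot} achieving consensus on every graph in $\mathbb{G}(\alpha,\beta)$ if and only if
\[
\tau\,e^{\eta_m(A)}<1 .
\]
If $(A,B)$ is controllable and $0<\sigma\le1$, one protocol can place all disagreement modes in $|s|<\sigma$ on all these graphs if and only if $\tau e^{\eta_m(A/\sigma)}<1$.
\end{theorem}

\begin{proof}
Diagonalizing $\mathcal{L}$ splits the disagreement dynamics into the closed loops of $K$ with~\eqref{eq:plant}, where $C=I$ and $\lambda$ runs over the nonzero eigenvalues of $\mathcal{L}$. Every $\lambda\in[\alpha,\beta]$ occurs in the class, for instance for two agents joined by an edge of weight $\lambda/2$. So the first claim is Theorem~\ref{thm:main} with $\Lambda=[\alpha,\beta]$. If $A$ is Schur stable, both sides hold trivially.

For the second claim, divide $A$, $B$ and the state equation of the protocol by $\sigma$. This divides all closed-loop eigenvalues by $\sigma$, and $(A/\sigma,B/\sigma)$ is controllable. Now apply the first claim.
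\end{proof}

\begin{remark}
For a cyclic unstable part, the condition reads $\max\{\rho(A),\mathcal{M}(A)^{1/m}\}<1/\tau$. It replaces the Mahler measure in~\cite{YX11,GML12} by a quantity that is strictly smaller once $m\ge2$ and two poles lie outside the unit circle. If $(A,B)$ is controllable and $A$ is cyclic with all eigenvalues on the unit circle, then $\eta_m(A/\sigma)=(n/m)\log(1/\sigma)$. The infimal worst-case convergence factor is therefore $\tau^{m/n}$.
\end{remark}

\section{Numerical Examples}\label{sec:ex}

The first example shows that an input can enlarge the margin even if it does not reach the unstable modes. Let $C=I$ and
\[
A=\diag(2,-2,0),\qquad B=\begin{bmatrix}1&0\\1&0\\0&1\end{bmatrix}.
\]
With the first input alone, $e^{\eta_1}=4$ and the optimal gain margin is $25/9$. With both inputs, $e^{\eta_2}=2$ and the margin is $9$.

To verify this value directly, put $\xi_1=(x_1+x_3)/2$ and $\xi_2=(x_2-x_3)/2$, where subscripts now denote components. For $0<\gamma<1$, use
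\begin{align*}
v_1(t)&=\tfrac\gamma2v_1(t-1)-\tfrac12\xi_1(t),\\
v_2(t)&=-\tfrac\gamma2v_2(t-1)+\tfrac12\xi_2(t),\\
u_1(t)&=v_1(t)+v_2(t)+2v_1(t-1)-2v_2(t-1),\\
u_2(t)&=v_1(t)-v_2(t).
\end{align*}
For $t\ge1$ we have $x_3(t)=\lambda(v_1(t-1)-v_2(t-1))$, and hence
\begin{align*}
\xi_1(t+1)&=2\xi_1(t)+\lambda v_1(t),\\
\xi_2(t+1)&=-2\xi_2(t)+\lambda v_2(t).
\end{align*}
The two loops have the characteristic polynomials $s^2\pm\frac12(\lambda-4-\gamma)s+\gamma$. They are stable exactly for $2-\gamma<\lambda<6+3\gamma$, and this interval tends to $(1,9)$ as $\gamma\to1$. The second input helps because it lets the controller pass a signal through the unknown gain once more.

The four-agent graph used in~\cite{XMX18} has nonzero Laplacian eigenvalues $1,3,4$. On $\mathbb{G}(1,4)$ we have $1/\tau=3<\mathcal{M}(A)$, so no protocol using only the first input achieves consensus on the whole class. The controller above does, with $\gamma=0.9$ and its output doubled, since $[2,8]\subset(1.1,8.7)$.

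The second example shows that~\eqref{eq:cyclic} can fail for repeated poles. Let $A=\diag(2I_2,-2I_2)$ and $C=I$. Then~\eqref{eq:eta} involves two projections of rank two with weight $\log2$. Their ranges meet in $\mathbb{R}^2$ and in $\mathbb{R}^3$, and can be orthogonal in $\mathbb{R}^4$. Hence $e^{\eta_2}=e^{\eta_3}=4$ and $e^{\eta_4}=2$. For stabilizable pairs with $\rank B=2,3,4$, the optimal gain margins are $25/9$, $25/9$ and $9$. The third input brings no improvement, although $\mathcal{M}(A)^{1/3}<4$.

\section{Conclusions}\label{sec:end}

We have determined the optimal gain, phase and disk margins of multi-input discrete-time plants under state feedback, and under output feedback for minimum phase plants of relative degree one. The margins depend only on the unstable Jordan structure and the rank of the plant, through an instance of Horn's problem. The same index gives the exact condition for consensus of multi-input agents on all graphs with prescribed spectral bounds. Three questions are not settled here: the exact margin when further unstable zeros make $\eta_q(A)>\eta_r(A)$, the margin of static multi-input gains, and the exact consensus condition when the protocol may be tailored to one fixed graph.

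\end{document}
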